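\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tU}{\widetilde{U}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Noise prevents the quantum fall to the centre]{Brownian noise prevents the fall to the centre for Schr\"odinger equations with critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger equations in dimension $d\geq3$ whose potential is dominated by a function in $L^{d/2,\infty}+L^\infty$ and is translated along a Brownian path. For every size of the potential and every positive intensity of the noise, all regularizations converge to the same unitary evolution. This covers the attractive inverse-square potential with any coupling constant, for which the statement is false without noise. For time-dependent potentials, a logarithmically stronger singularity can cause loss of mass.
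\end{abstract}

\subjclass[2020]{35Q41, 60H15, 60H50, 81Q10, 81S22}
\keywords{Schr\"odinger propagator, inverse-square potential, regularization by noise, Wiener chaos, quantum dynamical semigroup}
\maketitle

\section{Introduction}

Case \cite{Case} and Nelson \cite{Nelson} analysed the quantum counterpart of the fall of a classical particle to a centre of attraction. If $\lambda>(d-2)^2/4$, the operator $-\Delta-\lambda|x|^{-2}$ on $C_c^\infty(\rd\setminus\{0\})$ is unbounded below and has no distinguished self-adjoint extension. Cutting off the singularity does not produce a limit independent of the cut-off. Nelson's analytic continuation in the mass does select an evolution, but that evolution loses probability.

For some classical systems a random perturbation is known to prevent collapse, see \cite{FGP2} for point vortices and \cite{DFV} for point charges. One may ask whether an arbitrarily weak, probability-preserving noise does the same for the quantum fall. We prove that it does, for the simplest such noise: a Brownian motion of the centre. The potential need not be small, symmetric, or regular in space or time.

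Fix $d\geq3$, $\sigma>0$ and a standard Brownian motion $B$ in $\rd$. The Cauchy problem under study is
\begin{equation}\label{cp}
\begin{cases}
i\partial_tu=-\Delta u+V(t,x-\sigma B_t)u,\\
u(0)=\psi\in L^2(\rd).
\end{cases}
\end{equation}
In the frame of the centre, $z(t,x)=u(t,x+\sigma B_t)$, it formally becomes an equation with transport noise,
\begin{equation}\label{spde}
dz=(i\Delta-iV)z\,dt+\sigma\nabla z\circ dB_t .
\end{equation}
If $V$ is real and bounded, \eqref{cp} has a unique solution in $C([0,\infty);L^2)$ for each path of $B$, and the mass $\|u(t)\|^2$ is conserved. We are interested in the following unbounded potentials.

\begin{definition}\label{class}
Let $g,M\geq0$. A real Borel function $V$ on $[0,\infty)\times\rd$ belongs to $\cV(g,M)$ if $|V(t,x)|\leq W(x)+M$ for some $W\geq0$ such that
\begin{equation}\label{weak}
|\{W>\lambda\}|\leq (g/\lambda)^{d/2},\qquad \lambda>0.
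\end{equation}
A \emph{regularization} of $V$ is a sequence of bounded potentials $V_n$, lying in a common class $\cV(g',M')$, which converges to $V$ in the sense of distributions on $(0,\infty)\times\rd$.
\end{definition}

Truncations and mollifications are examples of regularizations. Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq3$, $\sigma>0$ and $V\in\cV(g,M)$, with $g$ and $M$ arbitrary. For every $\psi\in L^2(\rd)$ there is a continuous adapted $L^2$-valued process $u$ with this property: for every regularization $(V_n)$ of $V$, the solutions $u_n$ of \eqref{cp} with potential $V_n$ satisfy
\begin{equation}\label{conv}
\lim_{n\to\infty}\E\sup_{0\leq t\leq T}\|u_n(t)-u(t)\|^2=0,\qquad T>0.
\end{equation}
Almost surely, $\|u(t)\|=\|\psi\|$ for all $t\geq0$. For each $t$ we have $u(t)=U(t)\psi$, where the random operator $U(t)$ is almost surely unitary.
\end{theorem}

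For instance, the theorem applies to
\[
i\partial_tu=-\Delta u-\frac{\lambda}{|x-\sigma B_t|^2}\,u
\]
for all $\lambda\in\R$ and $\sigma>0$. For $\sigma=0$ and $\lambda>(d-2)^2/4$ its conclusion is false, see Example 1 below.

The assumption on $V$ is optimal up to a logarithm.

\begin{theorem}\label{sharp}
Let $\sigma,\varepsilon>0$. There exist a real potential $V$, supported in a fixed ball in $x$ and satisfying
\[
|V(t,x)|\leq C|x|^{-2}\big(1+\big|\log|x|\big|\big)^4,
\]
bounded potentials $V_n\to V$ pointwise with $|V_n|\leq|V|$, and a Gaussian $\psi$ of norm $1$, such that every weak limit point of $u_n(1)$ in $L^2(\Omega;L^2)$ has norm at most $\varepsilon$.
\end{theorem}

In particular, $L^{d/2,\infty}$ cannot be replaced in Theorem \ref{main} by any $L^q$ with $q<d/2$. The potential in Theorem \ref{sharp} depends on time. We make no claim about time-independent potentials more singular than $|x|^{-2}$, about $d\leq2$, or about many-body systems.

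We now compare with earlier work. Yajima \cite{Yajima} constructed unitary propagators for a class of time-dependent potentials containing moving $L^q$ singularities, $q>d/2$. The endpoint Strichartz estimate \cite{KT} allows potentials which are small in $L^\infty_tL^{d/2,\infty}_x$, see \cite{Pierfelice}. These results hold along every path, including the constant one, so the smallness condition cannot be removed from them. Beceanu and Soffer studied potentials in rough motion \cite{BS1} and in Brownian motion \cite{BS2}. The latter paper is the closest to ours in its setting. It concerns decay and dispersive estimates in the mean.

Regularization by transport noise was established for the transport equation in \cite{FGP1}. Critical drifts are treated in \cite{BFGM,KSS}. For weak-$L^d$ drifts one needs a smallness condition relative to the noise, and a strong attracting drift of Hardy type does produce collapse \cite{BFGM}. A different noise, acting on the dispersion, is known to regularize a nonlinear Schr\"odinger equation \cite{DT}. Finally, conservation of mass for \eqref{spde} amounts to the conservativity of a minimal quantum dynamical semigroup in the sense of Davies \cite{Davies}. The criteria of \cite{CF,BKP} obtain conservativity from a differential inequality for a reference operator, which we do not use. To our knowledge, no earlier result covers critical singularities of arbitrary size with an arbitrarily weak noise.

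The proof runs as follows. The weak limit of the regularized solutions is given by a Dyson--Phillips series of iterated It\^o integrals, as in Veretennikov and Krylov \cite{VK} and Le Jan and Raimond \cite{LR}. The difficulty is to show that this series carries all the mass. We first prove that the solution, conditioned on the position of the centre, satisfies a smoothing estimate which does not depend on the potential. Together with a Cameron--Martin shift, this shows that a fixed fraction of the mass survives when the datum lives at a single frequency scale. We then show that the first step of the series decomposes an arbitrary datum into such single-scale pieces. Thus a fixed fraction of every datum survives, and by iteration nothing is lost.

Section \ref{S2} collects estimates for weak Lebesgue potentials and some facts on Wiener space. In Section \ref{S3} we study the equation for the mean of $z$. Section \ref{S4} contains the estimates for bounded potentials. Theorem \ref{main} is proved in Section \ref{S5}, which ends with examples, and Theorem \ref{sharp} is proved in the Appendix.

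\medskip
\textbf{Notation.} We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2=L^2(\rd)$, the latter linear in the first variable. We set $|D|=\sqrt{-\Delta}$ and $(S_y\phi)(x)=\phi(x+y)$. For $0<\delta<1$ and $r>0$, $\Pi_{\delta,r}$ is the orthogonal projection onto the frequencies
\[
\delta\leq\sqrt r\,|\xi|\leq\delta^{-1}.
\]
The relation $A\lesssim A'$ means $A\leq CA'$ with $C$ depending only on $d$, $\sigma$ and $g$. In particular $C$ never depends on $M$, $T$ or $\|V\|_\infty$.

\section{Preliminaries}\label{S2}

\subsection{Weak Lebesgue potentials}
Let $W$ satisfy \eqref{weak}. H\"older's inequality and the Sobolev embedding in Lorentz spaces \cite{ONeil} give
\begin{equation}\label{hardy}
\int W|\phi||\chi|\,dx\leq C_d\,g\,\big\||D|^{1+a}\phi\big\|\,\big\||D|^{1-a}\chi\big\|,\qquad |a|\leq\tfrac14 .
\end{equation}
Here we use $1+|a|<d/2$. Integrating \eqref{weak} in $\lambda$, we also have
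\begin{equation}\label{layer}
\int_{\{W>\lambda\}}W\leq C_d\,g^{d/2}\lambda^{1-d/2},\qquad \int_EW\leq C_d\,g\,|E|^{1-2/d}.
\end{equation}
By \eqref{hardy}, multiplication by the potential is almost diagonal with respect to dyadic frequency blocks. It therefore almost commutes with slowly varying weights.

\begin{lemma}\label{comm}
Let $V$ be real with $|V|\leq W$, and let $0<\theta\leq1/8$. Let $m$ be a bounded positive function on $(0,\infty)$ such that
\[
|\log m(\rho)-\log m(\rho')|\leq\theta\,|\log(\rho/\rho')| .
\]
Then, for $\phi\in H^1$,
\[
|\im\la V\phi,m(|D|)\phi\ra|\leq C_d\,\theta g\,\|m(|D|)^{1/2}\nabla\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\phi_j$ be the part of $\phi$ with frequencies $2^j\leq|\xi|<2^{j+1}$. Put $m_j=m(2^j)$ and $c_j=2^jm_j^{1/2}\|\phi_j\|$. Writing $m$ for $m(|D|)$, we have
\[
2i\im\la V\phi,m\phi\ra=\sum_{j,k}\Big(\la V\phi_j,(m-m_j)\phi_k\ra-\la V(m-m_j)\phi_j,\phi_k\ra\Big).
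\]
On the blocks $j$ and $k$,
\[
|m-m_j|\leq\big(2^{\theta(|j-k|+1)}-1\big)m_j\leq2\theta(1+|j-k|)\,2^{3\theta|j-k|/2}(m_jm_k)^{1/2}.
\]
By \eqref{hardy} with $a=\pm1/4$, the term of index $(j,k)$ is at most
\[
C_d\,\theta g\,(1+|j-k|)\,2^{-|j-k|/16}c_jc_k
\]
in absolute value. Since $\sum c_j^2\leq 2\|m^{1/2}\nabla\phi\|^2$, Schur's test gives the result.
\end{proof}

\subsection{Local smoothing}
We need one standard property of the free evolution.

\begin{lemma}\label{smooth}
If $\widehat\phi$ is supported in $|\xi|\geq K$, then for all $y\in\rd$ and $\rho>0$
\[
\int_\R\int_{\rd}e^{-|x-y|/\rho}\,|e^{it\Delta}\phi|^2\,dx\,dt\leq C_d\,\rho K^{-1}\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
After splitting $\phi$ into $d$ pieces we may assume that $|\xi_1|\geq K/\sqrt d$ on the support of $\widehat\phi$. The one-dimensional smoothing estimate \cite{KPV} and Plancherel's theorem in $x'=(x_2,\dots,x_d)$ give
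\[
\sup_{x_1}\iint|e^{it\Delta}\phi|^2\,dx'dt\leq C_dK^{-1}\|\phi\|^2 .
\]
Multiply by $e^{-|x_1-y_1|/\rho}$ and integrate in $x_1$.
\end{proof}

\subsection{Wiener space}\label{wiener}
The facts recalled here can be found in \cite{Janson}. Let $(\cF_t)$ be the filtration of $B$ and $\cH_T=L^2(\Omega,\cF_T;L^2)$. For a deterministic $f\in L^\infty([0,\infty);\rd)$ set
\[
\cE_t(f)=\exp\Big(\int_0^tf\cdot dB-\frac12\int_0^t|f|^2\Big).
\]
Then $\E\,\cE_T(f)^2=\exp\int_0^T|f|^2$, and the vectors $\cE_T(f)\phi$, $\phi\in L^2$, span a dense subspace of $\cH_T$. For a bounded functional $\Phi$ of the path on $[0,T]$, the Cameron--Martin formula reads
\begin{equation}\label{CM}
\E[\cE_T(f)\Phi(B)]=\E\,\Phi\Big(B+\int_0^\cdot f\Big).
\end{equation}
Let $\Sigma_k=\{0<t_1<\dots<t_k<T\}$. Consider a kernel $y=(y^j)$, indexed by $j\in\{1,\dots,d\}^k$, with $y^j\in L^2(\Sigma_k;L^2)$. Its iterated It\^o integral is
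\[
I_k(y)=\sum_j\int_{\Sigma_k}y^j\,dB^{j_1}_{t_1}\cdots dB^{j_k}_{t_k}.
\]
Integrals of different orders are orthogonal in $\cH_T$, and
\begin{equation}\label{ito}
\E\|I_k(y)\|^2=\sum_j\int_{\Sigma_k}\|y^j\|^2,\qquad \E[\cE_T(f)I_k(y)]=\int_{\Sigma_k}y\cdot f^{\otimes k},
\end{equation}
where $y\cdot f^{\otimes k}=\sum_jy^jf_{j_1}(t_1)\cdots f_{j_k}(t_k)$.

\section{The averaged equation}\label{S3}

Let $V\in\cV(g,M)$ and $f\in L^\infty([0,\infty);\rd)$. Averaging \eqref{spde} against $\cE_t(f)$ leads to the deterministic problem
\begin{equation}\label{mean}
\partial_tv=\Big(i+\frac{\sigma^2}2\Big)\Delta v-iVv+\sigma f(t)\cdot\nabla v,\qquad v(s)=\psi .
\end{equation}
By \eqref{hardy} the associated sesquilinear form is bounded on $H^1$. Its real part is $\frac{\sigma^2}2\|\nabla v\|^2$, whatever the size of $V$. By Lions' theorem \cite[Chapter 3]{LM} there is a unique solution
\[
v\in L^2(s,T;H^1)\cap H^1(s,T;H^{-1})\subset C([s,T];L^2),
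\]
and it satisfies
\begin{equation}\label{energy}
\|v(t)\|^2+\sigma^2\int_s^t\|\nabla v\|^2=\|\psi\|^2 .
\end{equation}
We write $v(t)=P_f(t,s)\psi$ and $P=P_0$.

\begin{lemma}\label{stab}
Let $(V_n)$ be a regularization of $V$, with corresponding operators $P^n_f$. Then
\[
P^n_f(t,0)\psi\to P_f(t,0)\psi,\qquad P^n_f(T,t)^*\psi\to P_f(T,t)^*\psi
\]
in $L^2$, uniformly for $t\in[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{hardy}, $v_n=P_f^n(\cdot,0)\psi$ is bounded in the space $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. Let $v$ be the weak limit of a subsequence, and fix $\frac d{d-2}<p<\frac{2d}{d-2}$. By the Aubin--Lions lemma the subsequence converges strongly in $L^2(0,T;L^p_{\rm loc})$. Since $p'<d/2$, the sequence $V_n$ is bounded in $L^2(0,T;L^{p'}_{\rm loc})$, so it converges weakly to $V$ there. Hence $V_nv_n\to Vv$ in distributions and $v=P_f(\cdot,0)\psi$. The whole sequence therefore converges weakly, and $v_n(t)\rightharpoonup v(t)$ in $L^2$ for every $t$.

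By \eqref{energy}, the pair $(v_n(T),\sigma\nabla v_n)$ has the same norm as its weak limit $(v(T),\sigma\nabla v)$, so it converges strongly. Using \eqref{energy} again, $\|v_n(t)\|\to\|v(t)\|$ uniformly in $t$. The $v_n$ are equicontinuous with values in $H^{-1}$. Thus, if $t_n\to t$, then $v_n(t_n)$ tends to $v(t)$ weakly, and hence strongly. This proves the first statement.

The complex conjugate of $P_f(T,T-t)^*\psi$ solves \eqref{mean} with coefficients $V(T-t)$ and $-f(T-t)$. The second statement therefore follows from the first.
\end{proof}

The next result says that most of the mass dissipated at time $t$ has frequency of order $t^{-1/2}$. For the high frequencies we use a weight with a small exponent, in the spirit of Meyers' estimate \cite{Meyers}.

\begin{proposition}\label{scale}
There is $\delta=\delta(d,\sigma,g)\in(0,1)$ such that, if $V\in\cV(g,M)$ and $MT\leq1$, then $v=P(\cdot,0)\psi$ satisfies
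\[
\sigma^2\int_0^T\|(1-\Pi_{\delta,t})\nabla v(t)\|^2\,dt\leq\frac14\|\psi\|^2 .
\]
\end{proposition}

\begin{proof}
Let $\|\psi\|=1$ and write $V=V'+V''$, with $V',V''$ real, $|V'|\leq W$ and $|V''|\leq M$. Let $m=m(t,|D|)$ be a bounded positive multiplier with $m(0,\cdot)=1$ and $|\partial_tm|\leq C|\xi|^2$. Differentiating $\la mv,v\ra$ and discarding its value at $T$, we get
\begin{equation}\label{weighted}
\int_0^T\la(\sigma^2|D|^2m-\partial_tm)v,v\ra\,dt\leq1+2\int_0^T\im\la Vv,mv\ra\,dt .
\end{equation}

First take $m=e^{-t|\xi|^2/\delta^2}$. By \eqref{hardy} and \eqref{energy} the right-hand side of \eqref{weighted} is $\lesssim1$. Where $\sqrt t|\xi|<\delta$ we have $-\partial_tm\geq e^{-1}\delta^{-2}|\xi|^2$. Hence
\begin{equation}\label{low}
\int_0^T\|\one_{\{\sqrt t|D|<\delta\}}\nabla v\|^2\,dt\lesssim\delta^2 .
\end{equation}

Next, for $0<\eta<1$ and $0<\theta\leq1/8$, take
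\[
m=\Big(\frac{1+t|\xi|^2}{1+\eta t|\xi|^2}\Big)^{\theta/2}.
\]
Then $0\leq\partial_tm\leq\theta|\xi|^2m$, and $m(t,\cdot)$ satisfies the hypothesis of Lemma \ref{comm}. We apply that lemma to $V'$. For $V''$ we use
\[
|\la V''v,mv\ra|\leq M\big(1+\sqrt t\,\|\nabla v\|\big),
\]
whose integral over $[0,T]$ is at most $1+\sigma^{-1}$. Thus \eqref{weighted} gives
\[
(\sigma^2-\theta-2C_d\theta g)\int_0^T\|m^{1/2}\nabla v\|^2\,dt\leq3+2\sigma^{-1}.
\]
Fix $\theta=\theta(d,\sigma,g)$ so that the factor on the left is at least $\sigma^2/2$. Letting $\eta\to0$ we obtain
\begin{equation}\label{high}
\int_0^T\|\one_{\{\sqrt t|D|>1/\delta\}}\nabla v\|^2\,dt\lesssim\delta^\theta .
\end{equation}
It remains to choose $\delta$ small in \eqref{low} and \eqref{high}.
\end{proof}

\section{Schr\"odinger equations with bounded moving potentials}\label{S4}

In this section $V$ is real and bounded, but the estimates do not depend on $\|V\|_\infty$. For a continuous path $w$, let $U_w(t,s)$ be the unitary propagator of
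\[
i\partial_tu=-\Delta u+V(t,x-w_t)u .
\]
Fix a deterministic continuous path $h$ and $\phi\in L^2$, and put $u(t)=U_{\sigma B+h}(t,0)\phi$. Let $\gamma_t$ be the density of $B_t$. We consider the $L^2$-valued function
\begin{equation}\label{F}
F(t,b)=\gamma_t(b)\,\E[u(t)\,|\,B_t=b],\qquad \|F(t,b)\|\leq\gamma_t(b)\|\phi\| .
\end{equation}
Conditional averages of this kind satisfy a closed equation, a device used for Markovian potentials by Pillet \cite{Pillet}. Here the equation is parabolic in $b$. The gain of a derivative in $b$ is as useful as a gain in $x$, because the potential depends on $x-\sigma b$. Set
\[
\omega_\tau(b)=\tau^{-d/2}e^{-|b|/\sqrt\tau}.
\]

\begin{lemma}\label{key}
For every $W$ satisfying \eqref{weak} and every $\tau>0$,
\[
\int_\tau^{2\tau}\!\!\iint W(x-\sigma b-h_t)\,\frac{|F(t,b,x)|^2}{\omega_\tau(b)}\,dx\,db\,dt\lesssim\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
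The operators $Q(t,b)=e^{-it\Delta}V(t,\cdot-\sigma b-h_t)e^{it\Delta}$ are self-adjoint and uniformly bounded on $L^2$. The process $\tilde u=e^{-it\Delta}u$ satisfies $\partial_t\tilde u=-iQ(t,B_t)\tilde u$. Apply It\^o's formula to $\chi(t,B_t)\tilde u(t)$, with $\chi$ a test function, and take expectations. We find that $G=e^{-it\Delta}F$ solves
\[
\partial_tG=\tfrac12\Delta_bG-iQG
\]
in the sense of $L^2$-valued distributions on $(0,\infty)\times\rd$. By \eqref{F}, $G$ and $QG$ belong to $L^2((\tau/2,3\tau)\times\rd;L^2)$. By the $L^2$ theory of the heat equation, $\partial_tG$ and $\nabla_b^2G$ are square integrable on $(\tau,2\tau)\times\rd$.

Let $\kappa=\min(\omega_\tau^{-1},N)$, so that $|\nabla\kappa|\leq\tau^{-1/2}\kappa$. Since $Q$ is self-adjoint, it does not appear in the energy identity, and
\[
\frac d{dt}\int\kappa\|G\|^2db\leq-\frac12\int\kappa\|\nabla_bG\|^2db+\frac1{2\tau}\int\kappa\|G\|^2db .
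\]
For $\tau\leq t\leq2\tau$, \eqref{F} gives
\[
\int\kappa\|G\|^2db\leq\|\phi\|^2\int\gamma_t^2\,\omega_\tau^{-1}\,db\lesssim\|\phi\|^2 .
\]
We integrate in $t$ and use that $e^{it\Delta}$ is unitary and does not act on $b$. This yields, uniformly in $N$,
\[
\int_\tau^{2\tau}\!\!\iint|\nabla_b(\kappa^{1/2}F)|^2\,dx\,db\,dt\lesssim\|\phi\|^2 .
\]
For fixed $(t,x)$, the function $b\mapsto W(x-\sigma b-h_t)$ satisfies \eqref{weak} with $g\sigma^{-2}$ in place of $g$. Apply \eqref{hardy} with $a=0$, in the variable $b$, to $\kappa^{1/2}F$. Then let $N\to\infty$.
\end{proof}

We deduce that a wave at a single frequency scale can be made to miss the potential, by a shift of the Brownian path whose cost does not depend on the scale.

\begin{proposition}\label{escape}
For $\delta,\varepsilon\in(0,1)$ there is $\Lambda=\Lambda(d,\sigma,g,\delta,\varepsilon)$ with the following property. Let $W$ satisfy \eqref{weak}, let $r>0$ and let $\phi_0=\Pi_{\delta,r}\phi_0$. Then there is a bounded $f$ with $\int_0^\infty|f|^2\leq\Lambda$ such that
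\begin{equation}\label{overlap}
\Big|\E\big[\cE_T(f)\la U_{\sigma B}(T,0)\phi,e^{iT\Delta}\phi_0\ra\big]-\la\phi,\phi_0\ra\Big|\leq(\varepsilon+MT)\|\phi\|\|\phi_0\|
\end{equation}
for all $T>0$, all $\phi\in L^2$ and all real bounded $V$ with $|V|\leq W+M$.
\end{proposition}

\begin{proof}
Let $\|\phi\|=\|\phi_0\|=1$, $u_0(t)=e^{it\Delta}\phi_0$ and $h=\sigma\int_0^\cdot f$. By \eqref{CM} and Duhamel's formula, the left-hand side of \eqref{overlap} equals
\[
\Big|\int_0^T\E\la V(t,\cdot-\sigma B_t-h_t)u(t),u_0(t)\ra\,dt\Big| .
\]
As $u_0$ is deterministic, we may condition on $B_t$. The expression is then at most
\[
MT+\int_0^\infty\!\!\iint W(x-\sigma b-h_t)\,|F|\,|u_0|\,dx\,db\,dt .
\]
Split the time axis into the intervals $[\tau,2\tau]$, $\tau\in r2^{\mathbb Z}$. By the Cauchy--Schwarz inequality and Lemma \ref{key}, the last integral is $\lesssim\sum_\tau J_\tau^{1/2}$, where
\[
J_\tau=\int_\tau^{2\tau}\!\!\iint W(x-\sigma b-h_t)\,\omega_\tau(b)\,|u_0(t,x)|^2\,dx\,db\,dt .
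\]
We make this sum small by choosing
\[
h_t=y\min(t/\tau_0,1),\qquad \tau_0=2^{-N}r,\qquad |y|\leq A\sqrt r,
\]
with $N$, $A$ and $y\in\rd$ to be fixed.

\emph{Short times.} By \eqref{hardy}, for every $\tau$ and $y$,
\begin{equation}\label{short}
J_\tau\lesssim\tau\|\nabla\phi_0\|^2\leq\delta^{-2}\tau/r .
\end{equation}

\emph{Long times.} For $\tau\geq\tau_0$ we have $h=y$ on $[\tau,2\tau]$. The part of $W$ where $W\leq\mu/\tau$ contributes $\lesssim\mu$ to $J_\tau$. By \eqref{layer} the rest has $L^1$ norm $\lesssim(\mu/\tau)^{1-d/2}$. We estimate its contribution by Lemma \ref{smooth}, with $\rho=\sigma\sqrt\tau$ and $K=\delta/\sqrt r$. The result is
\[
J_\tau\lesssim\mu+(\mu/\tau)^{1-d/2}\tau^{(1-d)/2}K^{-1}=\mu+\mu^{1-d/2}(K\sqrt\tau)^{-1}.
\]
With $\mu=(K\sqrt\tau)^{-2/d}$ this becomes, uniformly in $y$,
\begin{equation}\label{long}
J_\tau\lesssim(\delta^2\tau/r)^{-1/d}.
\end{equation}

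\emph{Intermediate times.} By \eqref{layer}, the mean of $W$ over any ball of radius $A\sqrt r$ is $\lesssim A^{-2}r^{-1}$. Hence, for $\tau\geq\tau_0$, the mean of $J_\tau$ over $|y|\leq A\sqrt r$ is $\lesssim A^{-2}\tau/r$. So there is a $y$ in this ball for which
\begin{equation}\label{middle}
\sum_{2^{-N}r\leq\tau\leq2^Nr}J_\tau^{1/2}\lesssim2^{N/2}A^{-1}.
\end{equation}

For this $y$, the estimates \eqref{short}, \eqref{long} and \eqref{middle} give
\[
\sum_\tau J_\tau^{1/2}\lesssim\delta^{-1}2^{-N/2}+\delta^{-1/d}2^{-N/(2d)}+2^{N/2}A^{-1}.
\]
Choose first $N$ and then $A$ large, depending only on $d,\sigma,g,\delta,\varepsilon$. This proves \eqref{overlap}. The function $f=(\sigma\tau_0)^{-1}y\,\one_{[0,\tau_0]}$ does not depend on $V$, $T$ or $\phi$, and $\int|f|^2\leq2^NA^2\sigma^{-2}=:\Lambda$.
\end{proof}

\section{Conservation of mass}\label{S5}

We now pass to the frame of the centre. For bounded $V$ set
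\[
\tU(t,s)=S_{\sigma B_t}U_{\sigma B}(t,s)S_{-\sigma B_s}.
\]
These unitary operators satisfy $\tU(t,r)\tU(r,s)=\tU(t,s)$ and
\[
\tU(t,s)=S_{\sigma(B_t-B_s)}e^{i(t-s)\Delta}-i\int_s^tS_{\sigma(B_t-B_r)}e^{i(t-r)\Delta}V(r)\tU(r,s)\,dr .
\]
In particular $\tU(t,s)$ depends only on the increments of $B$ in $[s,t]$. Multiply the last equation by $\cE_t(f)/\cE_s(f)$ and take expectations, using the independence of the increments. The operator $\E[\cE_t(f)\cE_r(f)^{-1}S_{\sigma(B_t-B_r)}]$ is the Fourier multiplier
\[
\exp\Big(-\frac{\sigma^2}2(t-r)|\xi|^2+i\sigma\xi\cdot\int_r^tf\Big).
\]
We therefore obtain the integral form of \eqref{mean}, and by uniqueness
\begin{equation}\label{avg}
\E\big[\cE_t(f)\cE_s(f)^{-1}\tU(t,s)\big]=P_f(t,s)\qquad\text{for bounded }V .
\end{equation}

Now let $V\in\cV(g,M)$ be arbitrary, and fix $T$ and $\psi$. Define $y_0=\psi$ and, on $\Sigma_k$,
\[
y_k^j=\sigma^k\,\partial_{j_k}P(t_k,t_{k-1})\cdots\partial_{j_2}P(t_2,t_1)\,\partial_{j_1}P(t_1,0)\psi .
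\]
By \eqref{energy} and induction on $k$, these are measurable $L^2$-valued functions defined almost everywhere. Put
\[
R_k=\sum_j\int_{\Sigma_k}\|y_k^j\|^2,\qquad p_k=\sum_j\int_{\Sigma_k}\|P(T,t_k)y_k^j\|^2 ,
\]
with $t_0=0$ and no integration when $k=0$. The identity \eqref{energy} on $[t_k,T]$ gives $R_k=p_k+R_{k+1}$. Hence $R_k$ decreases from $R_0=\|\psi\|^2$ to a limit $\ell(V,T,\psi)\geq0$. By \eqref{ito}, the series
\begin{equation}\label{chaos}
Z_T\psi=\sum_{k=0}^\infty I_k\big(P(T,t_k)y_k\big)
\end{equation}
converges in $\cH_T$, and
\begin{equation}\label{loss}
\E\|Z_T\psi\|^2=\sum_kp_k=\|\psi\|^2-\ell(V,T,\psi).
\end{equation}
Thus $\ell$ is the mass missing from the series. We write $V^s(t,x)=V(s+t,x)$, which again belongs to $\cV(g,M)$.

\begin{lemma}\label{limit}
{\rm (i)} Let $(V_n)$ be a regularization of $V$, with propagators $\tU_n$. Then $\tU_n(T,0)\psi\rightharpoonup Z_T\psi$ weakly in $\cH_T$.

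{\rm (ii)} For every $k\geq1$,
\begin{equation}\label{renewal}
\ell(V,T,\psi)=\sum_j\int_{\Sigma_k}\ell\big(V^{t_k},T-t_k,y_k^j\big).
\end{equation}
\end{lemma}

\begin{proof}
Duhamel's formula gives
\[
P_f(T,s)\phi=P(T,s)\phi+\sigma\int_s^TP_f(T,t)\,f(t)\cdot\nabla P(t,s)\phi\,dt .
\]
Iterating it, we obtain the Dyson--Phillips expansion
\[
P_f(T,0)\psi=\sum_{k<N}\int_{\Sigma_k}P(T,t_k)y_k\cdot f^{\otimes k}+\int_{\Sigma_N}P_f(T,t_N)y_N\cdot f^{\otimes N}.
\]
The last term has norm at most $R_N^{1/2}\|f\|_{L^2(0,T)}^N/\sqrt{N!}$, which tends to $0$. By \eqref{ito} it follows that
\[
\E[\cE_T(f)Z_T\psi]=P_f(T,0)\psi .
\]
By \eqref{avg} and Lemma \ref{stab}, this is the limit of $\E[\cE_T(f)\tU_n(T,0)\psi]$. The sequence $\tU_n(T,0)\psi$ is bounded, and the vectors $\cE_T(f)\phi$ span a dense subspace. This proves (i).

By Tonelli's theorem, with the dependence on the data made explicit,
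\[
R_{k+N}(V,T,\psi)=\sum_j\int_{\Sigma_k}R_N\big(V^{t_k},T-t_k,y_k^j\big).
\]
Letting $N\to\infty$, we get (ii) by dominated convergence.
\end{proof}

\begin{theorem}\label{noloss}
For all $V\in\cV(g,M)$, $T>0$ and $\psi\in L^2$ we have $\ell(V,T,\psi)=0$. For every regularization, $\tU_n(T,0)\psi\to Z_T\psi$ strongly in $\cH_T$.
\end{theorem}

\begin{proof}
The two statements are equivalent, by \eqref{loss} and Lemma \ref{limit}(i). Take $\delta$ from Proposition \ref{scale}, and $\Lambda$ from Proposition \ref{escape} with $\varepsilon=1/8$. Fix $T_0>0$ with $MT_0\leq1/8$. Until the last step we assume $T\leq T_0$.

\emph{Step 1: single-scale data.} Let $\phi\in L^2$, $r>0$ and $\phi_0=\Pi_{\delta,r}\phi$. The truncations $V_n=V\one_{\{|V|\leq n\}}$ are all dominated by the same $W+M$. Proposition \ref{escape} thus gives a single $f$ such that, for all $n$,
\[
\|\phi_0\|^2\leq\tfrac14\|\phi\|\|\phi_0\|+\big|\E\la\tU_n(T,0)\phi,\ \cE_T(f)S_{\sigma B_T}e^{iT\Delta}\phi_0\ra\big| .
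\]
The second vector in the bracket has norm at most $e^{\Lambda/2}\|\phi_0\|$ in $\cH_T$. Passing to the weak limit, we find
\[
\|\phi_0\|\leq\tfrac14\|\phi\|+e^{\Lambda/2}\big(\E\|Z_T\phi\|^2\big)^{1/2}.
\]
By \eqref{loss},
\begin{equation}\label{single}
\|\Pi_{\delta,r}\phi\|^2\leq\tfrac18\|\phi\|^2+2e^\Lambda\big(\|\phi\|^2-\ell(V,T,\phi)\big).
\end{equation}

\emph{Step 2: arbitrary data.} Let $\|\psi\|=1$ and $\ell=\ell(V,T,\psi)$. For almost every $t\in(0,T)$ apply \eqref{single} with potential $V^t$, final time $T-t$, scale $r=t$ and datum
\[
\phi=y_1^j(t)=\sigma\partial_jP(t,0)\psi .
\]
Sum over $j$ and integrate in $t$. Using Proposition \ref{scale} on the left and \eqref{renewal} with $k=1$ on the right, we get
\[
R_1-\tfrac14\leq\tfrac18R_1+2e^\Lambda(R_1-\ell).
\]
Since $\ell\leq R_1\leq1$, this implies $\ell\leq\frac38+2e^\Lambda(1-\ell)$. Therefore
\begin{equation}\label{fraction}
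\ell(V,T,\psi)\leq(1-c)\|\psi\|^2,\qquad c=\frac{5}{8(1+2e^\Lambda)},
\end{equation}
for all $V\in\cV(g,M)$, $T\leq T_0$ and $\psi\in L^2$.

\emph{Step 3: iteration.} Inserting \eqref{fraction} in \eqref{renewal} gives $\ell\leq(1-c)R_k$ for every $k$. As $R_k\to\ell$, we conclude that $\ell=0$.

\emph{Step 4: large times.} Apply what we have proved to $V^s$ and the Brownian motion $B_{s+\cdot}-B_s$. It shows that $\tU_n(T,s)\phi$ converges in $\cH_T$ for each deterministic $\phi$, whenever $0\leq T-s\leq T_0$. Suppose that $\tU_n(s,0)\psi\to Y$ in $\cH_s$. Since $Y$ is independent of the operators $\tU_n(T,s)$, dominated convergence shows that $\tU_n(T,s)Y$ is a Cauchy sequence in $\cH_T$. By unitarity, so is $\tU_n(T,0)\psi$. Any $T$ is reached in finitely many such steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $z_n(t)=\tU_n(t,0)\psi=S_{\sigma B_t}u_n(t)$. Given $\eta>0$, choose a finite sum $Y=\sum_k\cE_T(f_k)\phi_k$ with $\E\|Z_T\psi-Y\|^2<\eta$. By \eqref{avg},
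\[
Y_n(t):=\sum_k\cE_t(f_k)P^n_{f_k}(T,t)^*\phi_k=\E\big[\tU_n(T,t)^*Y\,\big|\,\cF_t\big].
\]
Also $z_n(t)=\tU_n(T,t)^*z_n(T)$ is $\cF_t$-measurable. Hence
\[
\|z_n(t)-Y_n(t)\|\leq\E\big[\|z_n(T)-Y\|\,\big|\,\cF_t\big].
\]
Doob's inequality and Theorem \ref{noloss} give, for large $n$,
\[
\E\sup_{t\leq T}\|z_n(t)-Y_n(t)\|^2\leq4\,\E\|z_n(T)-Y\|^2\leq4\eta .
\]
By Lemma \ref{stab}, $Y_n$ converges in $L^2(\Omega;C([0,T];L^2))$. Since $\eta$ is arbitrary, $z_n$ is a Cauchy sequence in this space, and so is $u_n$. The limit $u$ is continuous, adapted and of constant norm. It satisfies $u(t)=S_{-\sigma B_t}Z_t\psi$, so it does not depend on the regularization. This proves \eqref{conv}.

Finally fix $T$. Using a countable dense set of data, we find a subsequence along which $\tU_n(T,0)$ converges almost surely in the strong operator topology. By time reversal, the operator $\phi\mapsto\overline{\tU_n(T,0)^*\bar\phi}$ is the propagator $\tU(T,0)$ of the potential $V_n(T-t,x)$ and the Brownian motion $B_{T-t}-B_T$. Along a further subsequence, the adjoints $\tU_n(T,0)^*$ therefore converge strongly as well, almost surely. A strong limit of unitary operators whose adjoints also converge strongly is unitary. Composing it with $S_{-\sigma B_T}$ gives $U(T)$.
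\end{proof}

We conclude with three applications.

\medskip
\textit{Example 1.} {\bf The inverse-square potential.}
Let $V=-\lambda|x|^{-2}$ with $\lambda>(d-2)^2/4$. By Theorem \ref{main}, the cut-offs $\max(V,-n)$ and $-\lambda(|x|^2+n^{-1})^{-1}$, and every other regularization, lead to the same unitary evolution as soon as $\sigma>0$.

Suppose that this were true for $\sigma=0$. The limit would be a unitary group $e^{-itH}$. The first cut-off shows that $H$ would extend $-\Delta+V$ on $C_c^\infty(\rd\setminus\{0\})$ and commute with rotations. Since dilations map regularizations of $V$ to regularizations of $V$, the operator $H$ would be homogeneous of degree $-2$. Its radial part would then be a homogeneous self-adjoint realization of
\[
-\partial_r^2+\Big(m^2-\frac14\Big)r^{-2},\qquad m^2=\frac{(d-2)^2}4-\lambda<0,
\]
on the half-line. No such realization exists, see \cite[Section 2.3]{DR}.

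\medskip
\textit{Example 2.} {\bf Point dipoles.}
In $\R^3$ consider
\[
V(t,x)=\sum_{k=1}^N\Big(\frac{q_k}{|x-a_k|}+\frac{\mu_k(t)\cdot(x-a_k)}{|x-a_k|^3}\Big),
\]
with bounded measurable moments $\mu_k$. A fixed point dipole causes the fall to the centre when its moment exceeds a critical value \cite{LL}. Theorem \ref{main} gives a unitary evolution for all charges and moments when the configuration is carried by a Brownian motion.

\medskip
\textit{Example 3.} {\bf A master equation.}
Let $V\in L^{d/2,\infty}+L^\infty$ be real and independent of time. The density matrix $\varrho_t=\E|Z_t\psi\ra\la Z_t\psi|$ formally satisfies the Lindblad equation
\[
\partial_t\varrho=-i[-\Delta+V,\varrho]-\frac{\sigma^2}2\sum_{j=1}^d[D_j,[D_j,\varrho]],\qquad D_j=-i\partial_j .
\]
By \eqref{chaos} and the It\^o isometry, $\varrho_t$ is the minimal solution of Davies \cite{Davies}. Theorem \ref{noloss} says that this minimal quantum dynamical semigroup preserves the trace, for every such $V$ and every $\sigma>0$. The first term $P(t,0)\psi$ of \eqref{chaos} is the Schr\"odinger evolution with complex mass on which Nelson's construction \cite{Nelson} is based. The probability that it loses is exactly the probability carried by the remaining terms.

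\section*{Appendix}

\begin{proof}[Proof of Theorem \ref{sharp}]
We compress a Gaussian by a harmonic trap. For $0\leq t<1$ put
\[
s=1-t,\qquad \tau=-\log s,\qquad \nu(t)=\frac5{16s^2}.
\]
A direct computation shows that
\[
\varphi_t(x)=(2\pi)^{-d/4}s^{-d(1-2i)/4}\exp\Big(-\frac{(2+i)|x|^2}{8s}\Big)
\]
solves $i\partial_t\varphi=-\Delta\varphi+\nu|x|^2\varphi$. The function $|\varphi_t|^2$ is the centred Gaussian density with covariance $sI$. We take $\psi=\varphi_0$.

Define $X$ and $\vartheta$ by
\[
X''=-4\nu\,(X-\sigma B),\qquad \vartheta'=\tfrac14|X'|^2-\nu|X-\sigma B|^2,
\]
with $X(0)=X'(0)=0$ and $\vartheta(0)=0$. Then
\[
v(t,x)=e^{i\vartheta+iX'\cdot(x-X)/2}\,\varphi_t(x-X)
\]
solves $i\partial_tv=-\Delta v+\nu|x-\sigma B_t|^2v$ with $v(0)=\psi$. The equation $X''+4\nu X=0$ has the solutions $s^{1/2\pm i}$. Variation of constants gives
\[
X_t-\sigma B_t=-\sigma\int_0^t\operatorname{Re}\Big[\Big(1-\frac i2\Big)\Big(\frac{1-t}{1-r}\Big)^{1/2-i}\Big]\,dB_r .
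\]
Each component of this Gaussian vector has variance at most $\frac54\sigma^2s\tau$. Consequently $\E|v(t,\cdot+\sigma B_t)|^2$ is the density of $\sqrt s\,\zeta_\tau$, where $\zeta_\tau$ is a centred Gaussian vector with covariance at most $(1+2\sigma^2\tau)I$.

For $L\geq1$ set
\[
V(t,x)=\nu(t)|x|^2\,\one_{\{|x|\leq\sqrt s\,(L+\tau)\}}\quad\text{for }t<1,
\]
and $V=0$ for $t\geq1$. Where $V\neq0$ we have $V\leq(L+\tau)^4|x|^{-2}$ and $|x|\leq(L+4)e^{-\tau/4}$. The second inequality gives $\tau\leq4\log((L+4)/|x|)$, so $V$ has the required support and size.

The potential $V$ is bounded on $[0,t]\times\rd$ for each $t<1$. Let $u$ be the solution of \eqref{cp} on $[0,1)$. Duhamel's formula, Minkowski's inequality and $dt=s\,d\tau$ give
\[
\sup_{t<1}\big(\E\|u(t)-v(t)\|^2\big)^{1/2}\leq\int_0^\infty\Big(\E\big[|\zeta_\tau|^4\one_{\{|\zeta_\tau|>L+\tau\}}\big]\Big)^{1/2}d\tau .
\]
The expectation on the right is at most
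\[
(L+\tau)^{-12}\,\E|\zeta_\tau|^{16}\leq C_{d,\sigma}(L+\tau)^{-4}.
\]
The integral is thus at most $\varepsilon$ if $L$ is large.

Let $V_n=V\one_{\{t\leq1-1/n\}}$. Then $u_n(1)=e^{i\Delta/n}u(1-1/n)$ is within $\varepsilon$ of $e^{i\Delta/n}v(1-1/n)$ in $L^2(\Omega;L^2)$. Since $\|v(t)\|=1$ and $\|v(t)\|_{L^1}=C_ds^{d/4}\to0$ as $t\to1$, the latter sequence tends weakly to zero. Every weak limit point of $u_n(1)$ therefore has norm at most $\varepsilon$.
\end{proof}

\end{document}
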